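\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}

\begin{document}

\title[An elementary proof of the Davies--Nath bound]{An elementary proof of the Davies--Nath eigenvalue bound in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Cuenin's bound \cite{Cuenin} for eigenvalues of Schr\"odinger operators with slowly decaying complex potentials. The Fourier transform of the Poisson kernel and a geometric series take the place of Bessel function estimates and complex interpolation.
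\end{abstract}

\maketitle

\section{Introduction and main result}

The eigenvalues of a Schr\"odinger operator $-\Delta+V$ on $L^2(\R^d)$ can be controlled by integrals of $|V|$ even when $V$ is complex-valued. On the line, Abramov, Aslanyan and Davies \cite{AAD} showed that $|z|^{1/2}\leq\frac12\|V\|_1$ for eigenvalues $z\notin[0,\infty)$. Davies and Nath \cite{DN} kept the exponential decay of the resolvent kernel and obtained
\begin{align}\label{DN}
|z|^{\frac12}\leq\frac12\sup_{y\in\R}\int_{\R}|V(x)|\,\e^{-\im\sqrt z\,|x-y|}\rd x,
\end{align}
which does not require $V$ to be integrable. The first bound was carried over to $d\geq2$ by Frank \cite{Frank}, using the uniform resolvent estimates of Kenig, Ruiz and Sogge \cite{KRS}. The second was carried over by Cuenin \cite[Theorem 1.1]{Cuenin}, and it is his theorem that we reprove here.

\begin{theorem}\label{main}
Let $d\geq2$, $d/2\leq q\leq(d+1)/2$ and $q>1$. There is a constant $C_{d,q}$ such that, for every $V\in L^q_{\rm loc}(\R^d)$ and every eigenvalue $z\in\C$ of $-\Delta+V$,
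\begin{align}\label{bound}
|z|^{q-\frac d2}\leq C_{d,q}\sup_{y\in\R^d}\int_{\R^d}|V(x)|^q\,\e^{-\im\sqrt z\,|x-y|}\rd x.
\end{align}
\end{theorem}

We take $\im\sqrt z\geq0$ and $0^0=1$, so eigenvalues in $[0,\infty)$ are included. Eigenvalues are meant in the usual form sense: there is a nonzero $u$ in the space $Q=\{u\in H^1(\R^d):|V|^{1/2}u\in L^2\}$ such that
\begin{align}\label{weak}
\int(\nabla u\cdot\nabla\phi+Vu\phi)\rd x=z\int u\phi\rd x\quad\text{for all }\phi\in Q.
\end{align}
If the right side of \eqref{bound} is finite, then Sobolev's inequality on unit cubes shows that $|V|^{1/2}:H^1\to L^2$ is bounded. In that case every distributional solution in $H^1$ satisfies \eqref{weak}.

The proof in \cite{Cuenin} applies Stein's interpolation theorem to the family $|V|^{\zeta/2}(-\Delta-z)^{-\zeta}|V|^{\zeta/2}$. It depends on bounds for Bessel functions of complex order, uniform in the argument and with controlled growth in the order, which are quoted from the literature. B\"ogli and Cuenin \cite{BC} later showed that \eqref{bound} is sharp for $q=(d+1)/2$, and used stationary phase to prove a version with polynomial weights for more general operators.

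Our starting point is that, in every dimension, $(-\Delta-z)^{-(d+1)/2}$ has the kernel $c\,z^{-1/2}\e^{\I\sqrt z|x-y|}$. This is the kernel behind \eqref{DN}, and the formula for it is the Fourier transform of the Poisson kernel. The resolvent is an integral of such powers along a vertical ray. We cut this integral in two and test the pieces on the level sets of $|V|$. Apart from the Poisson kernel, the argument needs only Plancherel's theorem and the Cauchy--Schwarz inequality. No interpolation theorem, special function, or restriction or resolvent estimate is quoted. All exponents are handled at once, including $q=d/2$, where the kernel of $(-\Delta-z)^{-q}$ is unbounded and the interpolation argument needs extra care.

Several of the ideas are borrowed. The use of Schur's test to keep the exponential comes from \cite{DN,Cuenin}, and the treatment of $z\geq0$ from Frank and Simon \cite{FS}. Splitting an operator into a part that is bounded on $L^2$ and a part with bounded kernel goes back to Tomas \cite{Tomas}, and adapting the cut to a pair of sets to Bourgain \cite{Bourgain}. The steps of Lemma \ref{levels} follow Bak and Seeger's proof of the endpoint Stein--Tomas theorem \cite[Section 2]{BS}; see \cite{Gutierrez,RXZ} for related arguments for the resolvent, and \cite{KT} for the final summation. The identity \eqref{beta} is Euler's beta integral, a variant of which relates the resolvent to Bochner--Riesz means in \cite{HS}. What we have not seen elsewhere is the splitting in Lemma \ref{splitting}, which makes this scheme elementary and preserves the exact exponential weight.

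\section{Proof of Theorem \ref{main}}

Throughout, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm, and implicit constants depend only on $d$ and $q$. We write $m=(d+1)/2$, $W=|V|^{1/2}$, $R(z)=(-\Delta-z)^{-1}$ and
\begin{align*}
\omega_z(x)=|z|^{\frac d2-q}\e^{-\im\sqrt z\,|x|},\qquad
F(z)=\Big(\sup_{y\in\R^d}\int|V(x)|^q\omega_z(x-y)\rd x\Big)^{\frac1q}.
\end{align*}
Since $2(\im\sqrt z)^2=|z|-\re z$, we have, for $\im z\geq0$ and $t\geq0$,
\begin{align}\label{monotone}
|z+\I t|\geq\max(|z|,t),\qquad \im\sqrt{z+\I t}\geq\im\sqrt z,\qquad \omega_{z+\I t}\leq\omega_z .
\end{align}
The theorem will follow from the Birman--Schwinger bound
\begin{align}\label{BSbound}
\|WR(z)Wg\|\leq CF(z)\|g\|\qquad(\im z>0,\quad g,\,Wg\in L^2),
\end{align}
with $C=C(d,q)$. We begin with this standard reduction.

\begin{lemma}[Birman--Schwinger principle]\label{principle}
The bound \eqref{BSbound} implies \eqref{bound}.
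\end{lemma}

\begin{proof}
Let $u\neq0$ satisfy \eqref{weak}. Then $Wu\neq0$, since $-\Delta$ has no eigenvalues. By complex conjugation we may assume that $\im z\geq0$. We may also assume that the left side of \eqref{bound} is nonzero and the right side is finite. Put $g=\mathbf 1_{\{W\leq n\}}W\overline u$ and $\phi=R(z+\I\eps)Wg\in H^2$, where $n,\eps>0$. By \eqref{BSbound} and \eqref{monotone}, $\|W\phi\|\leq CF(z)\|Wu\|$, and in particular $\phi\in Q$. As $(-\Delta-z)\phi=Wg+\I\eps\phi$, equation \eqref{weak} gives
\begin{align*}
\|g\|^2=-\int Vu\phi\rd x-\I\eps\int u\phi\rd x\leq CF(z)\|Wu\|^2+\|u\|\,\|\eps\phi\|.
\end{align*}
The symbol of $\eps R(z+\I\eps)$ is bounded by $1$ and tends to zero almost everywhere as $\eps\to0$, so $\|\eps\phi\|\to0$. Letting $\eps\to0$ and then $n\to\infty$, we obtain $1\leq CF(z)$, which is \eqref{bound}.
\end{proof}

The one formula we quote is the Fourier transform of the Poisson kernel \cite[Chapter I, Theorem 1.14]{SW}: for a constant $c_d>0$,
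\begin{align}\label{Poisson}
(2\pi)^{-d}\int_{\R^d}\frac{\e^{\I x\cdot\xi}}{(|\xi|^2+\mu^2)^m}\rd\xi=c_d\,\frac{\e^{-\mu|x|}}{\mu}.
\end{align}
It is usually stated for $\mu>0$. With the principal branch of the power, both sides are analytic in $\re\mu>0$, so it holds there as well.

\begin{lemma}[Splitting]\label{splitting}
Let $\im z>0$ and $s>0$. Then $R(z)=A+B$, where
\begin{align}\label{A}
\|Af\|\leq m\|R(z+\I s)f\|\quad\text{for all }f\in L^2,
\end{align}
and $B$ is convolution with a function satisfying
\begin{align}\label{B}
|B(x)|\lesssim s^{q-1}\omega_z(x).
\end{align}
\end{lemma}

\begin{proof}
Put $b=\I(|\xi|^2-z)$, so that $\re b>0$ and $R(z+\I t)$ has the symbol $\I/(b+t)$. Integrating the derivative of $(t/(b+t))^{m-1}$ over $0<t<\infty$, we find
\begin{align}\label{beta}
\frac{\I}{b}=\I(m-1)\int_0^\infty\frac{t^{m-2}}{(b+t)^m}\rd t.
\end{align}
Let $A$ and $B$ be the Fourier multipliers given by the parts $t>s$ and $t<s$ of this integral, respectively.

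For $t>s$ we have $|b+t|\geq\max(t,r)$, where $r=|b+s|$. The symbol of $A$ is therefore at most
\begin{align*}
(m-1)\Big(\int_0^r\frac{t^{m-2}}{r^m}\rd t+\int_r^\infty\frac{\rd t}{t^2}\Big)=\frac{m}{|b+s|}
\end{align*}
in modulus, and \eqref{A} follows from Plancherel's theorem.

For $B$ we use \eqref{Poisson} with $\mu=-\I\sqrt{z+\I t}$, for which $b+t=\I(|\xi|^2+\mu^2)$. Fubini's theorem applies because $2m>d$ and $m>1$. Together with \eqref{monotone} it gives
\begin{align*}
|B(x)|\lesssim\e^{-\im\sqrt z\,|x|}\int_0^s\frac{t^{m-2}}{|z+\I t|^{1/2}}\rd t.
\end{align*}
The numbers $q-\frac d2$ and $m-q$ are nonnegative and add up to $\frac12$, so \eqref{monotone} also gives $|z+\I t|^{1/2}\geq|z|^{q-d/2}\,t^{m-q}$. Hence $|B(x)|\lesssim\omega_z(x)\int_0^st^{q-2}\rd t$. Since $q>1$, this is \eqref{B}.
\end{proof}

\begin{lemma}[Level sets]\label{levels}
Let $\im z>0$, and let $\chi_j$, $j\in\Z$, be indicator functions of measurable sets such that
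\begin{align}\label{size}
\sup_{y\in\R^d}\int\chi_j(x)\,\omega_z(x-y)\rd x\leq2^{-jq}.
\end{align}
Then, with $\delta=\min(\frac18,\frac{q-1}4)>0$,
\begin{align}\label{offdiag}
2^{\frac{j+k}2}\|\chi_jR(z)\chi_k\|\lesssim2^{-\delta|j-k|}\qquad(j,k\in\Z).
\end{align}
\end{lemma}

\begin{proof}
Let $s>0$, and split $R(z)=A+B$ as in Lemma \ref{splitting}. By the Cauchy--Schwarz inequality for the measure $\chi_j(x)\omega_z(x-y)\chi_k(y)\rd x\rd y$ and \eqref{size},
\begin{align*}
\iint\chi_j(x)\omega_z(x-y)\chi_k(y)|f(x)||g(y)|\rd x\rd y\leq2^{-\frac{(j+k)q}2}\|f\|\|g\|.
\end{align*}
Thus \eqref{A} and \eqref{B} imply
\begin{align}\label{basic}
\|\chi_jR(z)\chi_k\|\lesssim\|R(z+\I s)\chi_k\|+s^{q-1}2^{-\frac{(j+k)q}2}\qquad\text{for all }s>0.
\end{align}

We use this inequality twice. First take $j=k$ and $s=2^k$. The trivial bound $\|R(z+\I s)\|\leq1/s$ gives $\|\chi_kR(z)\chi_k\|\lesssim2^{-k}$. By \eqref{monotone}, the hypothesis \eqref{size} remains true when $z$ is moved upwards, so the same bound holds with $z+\I s$ in place of $z$, for every $s>0$. Now $\im w\,\|R(w)f\|^2=\im\langle R(w)f,f\rangle$ for $\im w>0$, and therefore
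\begin{align*}
\|R(z+\I s)\chi_k\|^2\leq s^{-1}\|\chi_kR(z+\I s)\chi_k\|\lesssim s^{-1}2^{-k}.
\end{align*}
Inserting this into \eqref{basic}, we get
\begin{align*}
2^{\frac{j+k}2}\|\chi_jR(z)\chi_k\|\lesssim\big(2^j/s\big)^{\frac12}+\big(s/2^{\frac{j+k}2}\big)^{q-1}.
\end{align*}
For $j\leq k$ we choose $s=2^{(3j+k)/4}$. The right side becomes $2^{-(k-j)/8}+2^{-(q-1)(k-j)/4}$, which proves \eqref{offdiag}. The case $j>k$ follows by transposition, since $R(z)$ has an even symbol and so equals its transpose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{principle} it remains to prove \eqref{BSbound}. We may assume that $0<F(z)<\infty$ and, after multiplying $V$ by a constant, that $F(z)=1$. Let $\chi_j$ be the indicator function of $\{2^j\leq|V|<2^{j+1}\}$. Then \eqref{size} holds, because $2^{jq}\chi_j\leq|V|^q$. The series $Wg=\sum_k\chi_kWg$ converges in $L^2$, and $\chi_kW\leq2^{(k+1)/2}\chi_k$. Hence Lemma \ref{levels} gives
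\begin{align*}
\|\chi_jWR(z)Wg\|\lesssim\sum_{k\in\Z}2^{-\delta|j-k|}\|\chi_kg\|.
\end{align*}
Convolution with the summable sequence $2^{-\delta|j|}$ is bounded on $\ell^2(\Z)$. Squaring and summing over $j$, we obtain $\|WR(z)Wg\|^2\lesssim\sum_k\|\chi_kg\|^2\leq\|g\|^2$.
\end{proof}

\section{Consequences of the proof}

The level sets of $|V|$ entered the argument one at a time. The integral in \eqref{bound} can therefore be replaced by a smaller quantity of weak type.

\begin{corollary}\label{weaktype}
Let $d$ and $q$ be as in Theorem \ref{main}, and let $V\in L^1_{\rm loc}(\R^d)$. If \eqref{weak} has a nonzero solution $u\in Q$, then
\begin{align*}
|z|^{q-\frac d2}\leq C_{d,q}\sup_{\lambda>0}\,\sup_{y\in\R^d}\,\lambda^q\int_{\{|V|\geq\lambda\}}\e^{-\im\sqrt z\,|x-y|}\rd x.
\end{align*}
\end{corollary}

\begin{proof}
Redefine $F(z)^q$ as $\sup_{\lambda,y}\lambda^q\int_{\{|V|\geq\lambda\}}\omega_z(x-y)\rd x$. The new $F$ is still homogeneous of degree one in $V$ and still satisfies $F(z+\I t)\leq F(z)$. Moreover, $F(z)=1$ still implies \eqref{size}. Section 2 then applies without change.
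\end{proof}

Without the exponential, bounds of this kind follow from the known Lorentz space versions of the uniform resolvent estimates; see \cite[Section 2.2]{Mizutani}.

\begin{remark}
The argument also reproves the estimate of \cite{KRS} for dual exponents,
\begin{align*}
\|R(z)\|_{L^p\to L^{p'}}\lesssim|z|^{\frac d{2q}-1}\qquad\Big(\frac1p-\frac1{p'}=\frac1q,\quad\im z>0\Big).
\end{align*}
Given $f_1,f_2\in L^p\cap L^2$ of unit $L^p$ norm, take $V=(|f_1|+|f_2|)^{2-p}$. Then $\|V\|_q\leq2$, and $f_j=Wg_j$ with $\|g_j\|\leq1$. Hence \eqref{BSbound} gives $|\langle R(z)f_1,f_2\rangle|\lesssim F(z)\lesssim|z|^{\frac d{2q}-1}$.
\end{remark}

\end{document}
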